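# Exact Constraints on Rare-earth Magnetocrystalline Anisotropy to All Orders in *J* Mixing

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

Intermetallic compounds of rare earths (RE) with transition metals (TM) owe most of their magnetic hardness to the 4*f* shell. The crystal field (CF) orients its charge cloud, and the spin-orbit and exchange couplings pass this preference on to the magnetization. Within the ground *LS* term, the RE ion is described by

$$\hat H_{RE}=\Lambda\,\mathbf L\cdot\mathbf S-h\,\mathbf n\cdot\mathbf S+\hat H_{CF},\qquad \hat H_{CF}=\sum_{k,q}B_k^q\hat C_q^{(k)}, \tag{1}$$

where $h=2\mu_BH_{ex}>0$ and $\mathbf n(\theta,\varphi)$ is the direction of the TM magnetization. With $\beta=1/k_BT$, $Z=\mathrm{Tr}\,e^{-\beta\hat H_{RE}}$ and $F=-k_BT\ln Z$, the anisotropy energy per ion along a meridian is written as

$$E_A=F(\theta,\varphi)-F(0,\varphi)=\sum_{n\ge1}K_n\sin^{2n}\theta. \tag{2}$$

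The linear theory gives the $K_n$ to first order in the CF, within the ground *J* multiplet, in terms of generalized Brillouin functions (Kuz'min, 1992). Mixing with the next multiplet was added to first order in $h/\Delta_{SO}$, where $\Delta_{SO}$ is the spin-orbit gap, by Kuz'min (2002) and by Magnani et alii (2003); see also Magnani (2003). Yoshioka et alii (2020) found that this overestimates the mixing in Sm compounds and included a further correction.

These formulae remain truncated in $h/\Delta_{SO}$ and linear in the CF, and linearity is known to fail for important magnets (Kuz'min & Coey, 1994). Exact spectral sums for the first constants exist (Miura et alii, 2015), but they have terms of both signs and are evaluated numerically. Even the convergence of Eq. (2) is not guaranteed (Miura & Sakuma, 2019; Yoshioka et alii, 2020).

In this work the problem is treated without any expansion in the *J* mixing. Three results are proved.

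(i) In the linear theory, the exact thermal factors of all ranks are the elementary symmetric means of $2L$ positive numbers. They are therefore positive, and decreasing and log-concave in the rank.

(ii) For a second-rank CF of any strength, $E_A=-k_BT\sum_j\ln(1-\rho_j\sin^2\theta)$ with $0<\rho_j<1$. Hence Eq. (2) converges about the easy axis, every $K_n$ is non-negative, and $K_1$ bounds all the other constants.

(iii) Second-rank crystal fields cannot produce a first-order magnetization process (FOMP) in the two settings specified in Section 5. One of them treats the RE Zeeman energy exactly.

Throughout, $T>0$, $L\ge1$, $S\ge\frac12$ and $\Lambda\neq0$. We set $\eta=-\operatorname{sgn}\Lambda$, so that $\eta=-1$ for light and $\eta=+1$ for heavy RE ions.

## 2. ZEROS OF THE SINGLE-ION PARTITION FUNCTION

The tool is a form of the quantum Lee–Yang theorem. That theorem is due to Asano (1970) and Suzuki & Fisher (1971), and was extended to complex transverse fields by Dunlop (1979); see Fröhlich & Rodriguez (2012). We need a version with an extra operator inside the trace and with fields on the boundary of the allowed region. We therefore give the proof, which follows the known contraction method in the tensor language of Wong et alii (2026). What is new here is its application in Sections 3–5.

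Define the cone

$$\mathcal C=\Big\{\mathbf v\in\mathbb C^3:\ \mathrm{Re}\,v_z\ge\sqrt{(\mathrm{Im}\,v_x)^2+(\mathrm{Im}\,v_y)^2}\Big\},$$

and let

$$\hat Q=D_xL_x^2+D_yL_y^2+D_zL_z^2,\qquad D_z\ge D_x,\ D_y. \tag{3}$$

**Lemma.** *Let $\mathbf v$, $\eta\mathbf w$ and $\eta\mathbf w'$ be holomorphic functions of $\lambda$ on a connected open subset of $\mathbb C$, with values in $\mathcal C$. Then*

$$\Xi(\lambda)=\mathrm{Tr}\Big[e^{-\beta\Lambda\mathbf L\cdot\mathbf S+\beta\hat Q+\mathbf v\cdot\mathbf S+\mathbf w\cdot\mathbf L}\;e^{\mathbf w'\cdot\mathbf L}\Big]$$

*vanishes either identically or nowhere. If $\hat Q=0$, any direction may be taken as the axis of the cone.*

*Proof.* To an array $A_{s_1\dots s_p}$ with binary indices we associate the polynomial $\sum_sA_s\zeta_1^{s_1}\cdots\zeta_p^{s_p}$. Call $A$ *stable* if this polynomial is identically zero or has no zero with all $|\zeta_i|<1$. An operator on $N$ spins $\frac12$ is an array with $2N$ indices, the value 0 meaning spin up.

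*Step 1: products and traces.* Tensor products of stable arrays are stable. So are limits, by Hurwitz's theorem: a locally uniform limit of zero-free holomorphic functions on a domain is zero-free or identically zero.

Take a nonzero stable array and fix all its variables but two inside the unit disc. Its polynomial becomes $a+b\zeta+c\omega+d\zeta\omega$. Setting $\omega=\zeta$ gives a polynomial of degree at most two with no root in the disc, so $a\ne0$ and $|d|\le|a|$. Therefore

$$a+rd\neq0\qquad(0\le r<1). \tag{4}$$

Letting $r\to1$ shows that contracting two indices preserves stability, so products of stable operators are stable. Applying Eq. (4) to all $N$ pairs of row and column indices of a nonzero stable operator $A$ gives

$$\mathrm{Tr}\big(A\,r^{\hat N_\downarrow}\big)\neq0\qquad(0<r<1), \tag{5}$$

where $\hat N_\downarrow$ counts the down spins.

*Step 2: one spin.* The operator $e^{\mathbf v\cdot\boldsymbol\sigma}$ is stable for $\mathbf v\in\mathcal C$. Indeed, let $\psi(s)=e^{s\mathbf v\cdot\boldsymbol\sigma}(1,\omega)^{T}$ with $|\omega|<1$. Then

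$$\frac{d}{ds}\,\psi^\dagger\sigma^z\psi=2\psi^\dagger\big(\mathrm{Re}\,v_z-\mathrm{Im}\,v_x\,\sigma^y+\mathrm{Im}\,v_y\,\sigma^x\big)\psi\ge0 .$$

Hence $|\psi_0(1)|>|\psi_1(1)|$, and the polynomial $\psi_0(1)+\zeta\psi_1(1)$ is nonzero for $|\zeta|<1$.

*Step 3: two spins.* The operator $\exp\sum_ac_a\sigma_1^a\sigma_2^a$ is stable for real $c_a$ with $c_z\ge|c_x|,|c_y|$. The three terms commute, and $(c_x,c_y,c_z)$ is a non-negative combination of the four vectors $(\pm1,\pm1,1)$. It is enough to treat non-negative multiples of these.

For $(1,1,1)$ the exponential is proportional to $1+q\hat X$, where $q\ge0$ and $\hat X$ exchanges the two spins. Its polynomial is

$$(1+\zeta_1\omega_1)(1+\zeta_2\omega_2)+q(1+\zeta_1\omega_2)(1+\zeta_2\omega_1). \tag{6}$$

Division by $(1+\zeta_1\omega_2)(1+\zeta_2\omega_2)$ gives $m(\zeta_1)+q\,m(\zeta_2)$, where $m(\zeta)=(1+\zeta\omega_1)/(1+\zeta\omega_2)$. The image of the unit disc under $m$ is a disc or a point, and it omits the origin. Since this image is convex, Eq. (6) cannot vanish.

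For $(1,-1,1)$ the exponential is proportional to $1+q|\Phi\rangle\langle\Phi|$, with $|\Phi\rangle=|00\rangle+|11\rangle$ and $q\geq0$. Its polynomial is Eq. (6) with $\zeta_2$ and $\omega_2$ interchanged. The other two cases follow on conjugating by $\sigma_1^z$, which only changes the signs of two variables.

*Step 4: the ion.* Represent $\mathbf L$ and $\mathbf S$ as the total spins of two groups of $2L$ and $2S$ spins $\frac12$. The projector $\hat\Pi$ on the states symmetric within each group is stable. This is because it is the normalized limit of $\exp(s\sum\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)$ as $s\to\infty$, with the sum taken over pairs in the same group, and Trotter's product formula applies.

Adding a multiple of the constant $\mathbf L^2$, we may assume $D_x,D_y\ge0$. Up to a constant, $\hat Q$ is then a sum of terms allowed in Step 3.

For $\Lambda<0$, the operator $-\Lambda\mathbf L\cdot\mathbf S$ is also such a sum. For $\Lambda>0$, rotate $\mathbf L$ alone by $\pi$ about $x$. This leaves $\hat Q$ unchanged, turns $-\Lambda\mathbf L\cdot\mathbf S$ into $\Lambda(-L_xS_x+L_yS_y+L_zS_z)$, and brings $\mathbf w$ and $\mathbf w'$ into $\mathcal C$.

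By Trotter's formula and Steps 1–3, the operator in the definition of $\Xi$, multiplied by $\hat\Pi$, is stable. It is nonzero because exponentials are invertible. By Eq. (5), $\Xi$ is a locally uniform limit of zero-free holomorphic functions, and Hurwitz's theorem applies. The last statement of the Lemma follows from rotational invariance. ∎

## 3. LINEAR THEORY TO ALL ORDERS IN *J* MIXING

Let $\hat T_q^{(k)}$ be the orbital tensor operators, normalized by $\langle L,L|\hat T_0^{(k)}|L,L\rangle=1$. By the Wigner–Eckart theorem, $\hat C_q^{(k)}=\tau_k\hat T_q^{(k)}$ within the term. For Sm$^{3+}$, summing over the occupied orbitals gives $\tau_2=1/3$, $\tau_4=4/33$ and $\tau_6=-25/429$.

Define

$$b_k=\eta^k\big\langle\hat T_0^{(k)}\big\rangle_0,\qquad \hat H_0=\Lambda\,\mathbf L\cdot\mathbf S-hS_z, \tag{7}$$

where the thermal average runs over the whole term. To first order in the CF, the angle-dependent part of $F$ is $\sum_{k,q}\tau_kB_k^qb_kC_q^{(k)}(\mathbf n)$, with $C_q^{(k)}(\mathbf n)$ a Racah-normalized spherical harmonic. Writing $a_k=\tau_kB_k^0b_k$, the axial constants take the usual form

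$$K_1=-\tfrac32a_2-5a_4-\tfrac{21}2a_6,\qquad K_2=\tfrac{35}8a_4+\tfrac{189}8a_6,\qquad K_3=-\tfrac{231}{16}a_6 . \tag{8}$$

On a hexagonal site with real $B_6^6$ there is also a term $K_3'\sin^6\theta\cos6\varphi$, with

$$K_3'=\tfrac{\sqrt{231}}{16}\,\tau_6B_6^6\,b_6 . \tag{9}$$

The generalized Brillouin functions and their published *J*-mixing corrections are approximations to the $b_k$ for small $h/\Delta_{SO}$. The exact functions have the following structure.

**Result 1.** *For all $h>0$ there are positive numbers $r_1,\dots,r_{2L}$ such that*

$$P(t)\equiv\sum_{k=0}^{2L}\binom{2L}{k}b_kt^k=\prod_{j=1}^{2L}(1+r_jt). \tag{10}$$

*Consequently*

$$1=b_0>b_1>\dots>b_{2L}>0,\qquad b_k^2\ge b_{k-1}b_{k+1}. \tag{11}$$

*Proof.* Let $\boldsymbol\xi=(i,0,1)$. Since $\boldsymbol\xi\cdot\boldsymbol\xi=0$, the operator $(\boldsymbol\xi\cdot\mathbf L)^k$ contains tensors of rank $k$ only. In an axially symmetric state its mean is therefore a fixed multiple of $\langle\hat T_0^{(k)}\rangle$.

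To find the multiple, note that $(\boldsymbol\xi\cdot\boldsymbol\sigma)^2=0$ implies $\langle L,L|e^{2t\boldsymbol\xi\cdot\mathbf L}|L,L\rangle=(1+t)^{2L}$. Thus

$$P(t)=\big\langle e^{2\eta t\,\boldsymbol\xi\cdot\mathbf L}\big\rangle_0 .$$

We apply the Lemma with $\hat Q=0$, $\mathbf w=0$, $\mathbf v=\beta h\,\mathbf e_z$ and, for $t=a+ib$,

$$\eta\mathbf w'=2t\boldsymbol\xi=2(-b+ia,\ 0,\ a+ib).$$

For $b>0$, both $\mathbf v$ and $\eta\mathbf w'$ lie in the cone with axis $-\mathbf e_x$. For $b<0$, they lie in the cone with axis $+\mathbf e_x$. For $a>0$, they lie in the cone with axis $\mathbf e_z$. Since $P(0)=1$, the polynomial $P$ has no zero in any of these three half-planes. All its zeros are real and negative, which gives Eq. (10) with $r_j\ge0$.

It remains to show that $b_{2L}\neq0$. Fix $t>0$ and consider

$$t^{-2L}\,\mathrm{Tr}\big[e^{-\beta\hat H_0}e^{2\eta t\boldsymbol\xi\cdot\mathbf L}\big]$$

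as a function of complex $h$. It is positive for real $h>0$, so by the Lemma it has no zero for $\mathrm{Re}\,h>0$. Its locally uniform limit as $t\to\infty$ is $b_{2L}\,\mathrm{Tr}\,e^{-\beta\hat H_0}$, which is therefore zero-free or identically zero in that half-plane.

To exclude the second case, let $h\to+\infty$. The spin is then locked in $S_z=S$, and the orbital density matrix tends to a multiple of $e^{\eta yL_z}$, with $y=\beta|\Lambda|S>0$. The spin-$L$ character of a unimodular $2\times2$ matrix $g$ is the Chebyshev polynomial $U_{2L}(\frac12\mathrm{Tr}\,g)$. Taking $g=e^{\eta y\sigma^z/2}(1+\eta t\,\boldsymbol\xi\cdot\boldsymbol\sigma)$ gives

$$P(t)\to\frac{U_{2L}\big(\cosh\frac y2+t\sinh\frac y2\big)}{U_{2L}\big(\cosh\frac y2\big)},$$

which has degree exactly $2L$. Hence $b_{2L}$ never vanishes for $h>0$, and all the $r_j$ are positive.

By Eq. (10), $b_k$ is the $k$-th elementary symmetric mean of the $r_j$. Newton's inequalities for these means read $b_k^2\ge b_{k-1}b_{k+1}$. It follows that $b_{k+1}/b_k\le b_1=\eta\langle L_z\rangle_0/L<1$. ∎

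Two consequences hold at every temperature and for every ratio $h/\Lambda$.

(i) Neither *J* mixing nor the population of excited multiplets can cancel or reverse the linear contribution of a CF parameter. For Sm$^{3+}$, the constant $K_3'$ vanishes within the $J=5/2$ multiplet and arises entirely from the excited ones. By Eqs. (9) and (11), it is nonzero and opposite in sign to $B_6^6$ whenever $h>0$ and $B_6^6\neq0$.

(ii) The second-rank factor controls the higher ones:

$$b_4\le b_2^2,\qquad b_6\le b_4^2/b_2\le b_2^3 .$$

## 4. SECOND-RANK CRYSTAL FIELD OF ARBITRARY STRENGTH

We now drop the linear approximation as well. We keep the second-rank CF, which dominates the anisotropy at high temperature. In its principal axes, any such field equals $-\hat Q$ up to a constant, with $\hat Q$ as in Eq. (3). No axial symmetry is assumed.

**Result 2.** *Let $\hat H_{CF}=-\hat Q$. For all $h$, $\Lambda$, $T$ and $\varphi$ there is a finite or countable, possibly empty, list of numbers $0<\rho_j<1$, with $\sum_j\rho_j<\infty$, such that*

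$$E_A=-k_BT\sum_j\ln\big(1-\rho_j\sin^2\theta\big),\qquad K_n=\frac{k_BT}{n}\sum_j\rho_j^{\,n}. \tag{12}$$

*The series (2) converges uniformly for all real $\theta$.*

*Proof.* The partition function is an entire function of $\mathbf v=\beta h\mathbf n$. Time reversal and the rotations by $\pi$ about the principal axes show that it is even in each component of $\mathbf v$ separately. At fixed $\varphi$ it is therefore an entire function $Z(u)$ of $u=\sin^2\theta$. Since $\|e^A\|\le e^{\|A\|}$, it obeys $|Z(u)|\le C\exp(C|u|^{1/2})$ for some constant $C$.

Let $\theta=a+ib$ with $|a|<\pi/2$. Then

$$\mathrm{Re}\cos\theta=\cos a\cosh b\ \ge\ \cos a\,|\sinh b|=|\mathrm{Im}\sin\theta|, \tag{13}$$

so $\mathbf v\in\mathcal C$. As $Z>0$ for real $\theta$, the Lemma shows that $Z$ has no zero in this strip.

The function $\sin^2\theta$ maps the strip onto $\mathbb C\setminus[1,\infty)$, and $Z>0$ at $u=1$. All zeros of $Z(u)$ therefore lie in $(1,\infty)$. Hadamard's theorem for entire functions of order less than one gives

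$$Z(u)=Z(0)\prod_j(1-\rho_ju),$$

where the $\rho_j$ are the reciprocals of the zeros and are summable. The largest $\rho_j$ is below 1, so the logarithms can be expanded for $|u|\le1$. ∎

Power sums of Lee–Yang zeros were used by Newman (1975) to bound field derivatives of the Ising free energy. Here the variable is the orientation of a field of fixed size, and the power sums are the anisotropy constants themselves. Eq. (12) implies the following.

(i) The free energy is non-decreasing along every meridian from $z$ to the equator. Thus $z$ is an easy direction at all temperatures.

(ii) From $0<\rho_j<1$ and the Cauchy–Schwarz inequality,

$$K_1\ge2K_2\ge3K_3\ge\dots\ge0,\qquad n^2K_n^2\le(n^2-1)K_{n-1}K_{n+1}\quad(n\ge2). \tag{14}$$

(iii) Put $\kappa=K_1/k_BT$. Since $\sum_j\rho_j^n\le(\sum_j\rho_j)^n$, we have $K_n\le k_BT\kappa^n/n$. In particular,

$$0\le K_2\le\frac{K_1^2}{2k_BT}. \tag{15}$$

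(iv) For $\kappa u<1$, summing the tail bounds the error made by truncating Eq. (2):

$$0\le E_A-\sum_{n=1}^NK_nu^n\le k_BT\,\frac{(\kappa u)^{N+1}}{(N+1)(1-\kappa u)}. \tag{16}$$

For example, if $K_1\le k_BT/3$, three constants reproduce $E_A$ at all angles to within $K_1/72$, however strong the *J* mixing.

The factor $1/2$ in Eq. (15) cannot be lowered below $1/3$. Letting $D_z\to\infty$ and then $|\Lambda|\to\infty$ leaves a doublet with $Z\propto\cosh(x\cos\theta)$, where $x=\beta hS$. For small $x$, this gives $K_1\simeq k_BTx^2/2$ and $K_2\simeq k_BTx^4/12$.

The inequalities (14) also hold at $T=0$. The measures $\nu_T=k_BT\sum_j\rho_j\delta_{\rho_j}$ on $[0,1]$ have mass $K_1\le E_A(\pi/2)$, which is at most the spectral width of $\hat H_{CF}$. A subsequence thus converges weakly to a measure $\nu$ as $T\to0$. For $u<1$, the ground-state anisotropy is $-\int\rho^{-1}\ln(1-\rho u)\,d\nu$, so that $nK_n=\int\rho^{n-1}d\nu$.

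For an axial CF of easy-plane type, we apply Result 2 with $z$ in the basal plane, along the meridian through the $c$ axis. Measuring $\theta$ from $c$ again gives Eq. (12), with each $\rho_j$ replaced by the negative number $-\rho_j/(1-\rho_j)$. The series about this hard axis need not converge. For either sign of $B_2^0$, however, Eq. (15) holds, and

$$\frac{d^2E_A}{du^2}=k_BT\sum_j\frac{\rho_j^2}{(1-\rho_ju)^2}\ge0\qquad(0\le u\le1). \tag{17}$$

Result 2 cannot be extended to the other ranks. By Eq. (8) and Result 1, a weak pure $B_4^0$ or $B_6^0$ that favours the $c$ axis gives $K_1>0$ and $K_2<0$.

Conversely, within Eq. (1), a violation of Eq. (15) on an axial site proves that a fourth- or sixth-rank term is present. For instance, the negative $K_2$ of SmFe$_{12}$, which Yoshioka et alii (2020) attribute to the fourth rank, cannot be a nonlinear or *J*-mixing effect of $B_2^0$ at any order.

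## 5. MAGNETIC FIELD-INDUCED TRANSITIONS

A FOMP is a jump of the magnetization between two minima of the free energy. It is usually analyzed by letting a moment of fixed size $M$ rotate in the zero-field anisotropy (Asti & Bolzoni, 1980):

$$G=K_{TM}\,u+\sum_iE_A^{(i)}(u)-M\,\mathbf B\cdot\mathbf n, \tag{18}$$

where $i$ runs over the RE sites.

A more complete model adds $\mu_B\mathbf B\cdot(\mathbf L+2\mathbf S)$ to Eq. (1), so that the RE moments can cant and change in size:

$$G=K_xn_x^2+K_yn_y^2+\sum_iF_i(\mathbf n,\mathbf B)-M_{TM}\,\mathbf B\cdot\mathbf n. \tag{19}$$

In both cases the sites may differ in $L$, $S$, $\Lambda$, $h$ and CF strength.

**Result 3.** *Suppose that all crystal fields are of second rank.*

*(a) In Eq. (18), let all sites be axial about $c$, with arbitrary signs of $B_2^0$ and $K_{TM}$. For $\mathbf B\ne0$ in any direction, the equilibrium value of $u$ is unique and varies continuously with the field.*

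*(b) In Eq. (19), let $z$ be a principal axis with the largest $D$ on every site, let $K_x,K_y>0$, and let $\mathbf B\perp z$. Then $G$ is a strictly convex function of $(n_x,n_y)$ on the unit disc, and the magnetization along the field is continuous.*

*In neither case is there a FOMP.*

*Proof.* (a) Let $\alpha\in[0,\pi/2]$ be the angle between the field and the $c$ axis. At fixed $u$, the minimum of the Zeeman term is

$$-MB\big(\cos\alpha\,\sqrt{1-u}+\sin\alpha\,\sqrt u\big),$$

which is strictly convex in $u$. The other terms are convex by Eq. (17). The minimizer is therefore unique. A unique minimizer of a continuous function on a compact set depends continuously on the parameters.

(b) Time reversal followed by a rotation by $\pi$ about $z$ reverses only $L_z$ and $S_z$. Since $B_z=0$, the partition function $Z_i$ of each site is even in $n_z$. With $n_z^2=1-n_x^2-n_y^2$, it is thus an entire function of $(n_x,n_y)$.

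Take any chord of the disc, $(n_x,n_y)=\mathbf p+t\mathbf e$. Here $\mathbf e$ is a real unit vector, $\mathbf p\perp\mathbf e$ is real, and $|t|\le R=\sqrt{1-p^2}$. Put $t=R\sin\vartheta$ and $n_z=R\cos\vartheta$.

The vectors $\mathbf p$ and $\mathbf B$ give real transverse contributions to $\mathbf v$ and $\mathbf w$, which do not affect the cone condition. The cone is also invariant under rotations about $z$, so the in-plane axes of the site are irrelevant. By Eq. (13) and the Lemma, $Z_i\ne0$ for $|\mathrm{Re}\,\vartheta|<\pi/2$. Hence all zeros $t_j$ of $Z_i(t)$ are real, with $|t_j|>R$.

This function has order at most one, so Hadamard's theorem gives

$$Z_i(t)=Z_i(0)\,e^{\gamma t}\prod_j\Big(1-\frac t{t_j}\Big)e^{t/t_j}$$

for some constant $\gamma$. Therefore

$$\frac{d^2F_i}{dt^2}=k_BT\sum_j\frac1{(t-t_j)^2}\ge0 . \tag{20}$$

Each $F_i$ is convex along every chord, and the TM anisotropy makes $G$ strictly convex. The minimizing $(n_x,n_y)$ is unique and continuous in $\mathbf B$. The magnetization along the field is a continuous function of $(n_x,n_y)$ and $\mathbf B$, so it is continuous too. ∎

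The argument for (a) also applies at $\mathbf B=0$. By Eq. (17), the anisotropy energy is strictly convex in $u$ unless the RE contribution vanishes. A spin reorientation driven by competing second-rank axial terms is therefore continuous, and passes through an easy cone.

FOMPs such as those reported in Pr$_2$(Co,Fe)$_{17}$ (Magnani, 2003) thus cannot be obtained from Eq. (18) with axial second-rank fields, however many RE sublattices are introduced.

Result 3 does not cover compounds in which the sublattices both compete and cant in the applied field. Multi-sublattice models with canting are a known route to FOMPs (Rinaldi & Pareti, 1979; Irkhin, 2003). Part (b) shows that canting alone is insufficient when the sublattices share an easy axis and the field is perpendicular to it.

## 6. CONCLUSIONS

The perturbative theory of *J* mixing has been extended to statements valid for every ratio of exchange to spin-orbit coupling. In the linear theory, the thermal factors of all ranks follow from one polynomial with negative real zeros. This fixes their signs and their relative sizes.

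For a second-rank CF, the linear approximation has been removed as well. The anisotropy constants are power sums of numbers between 0 and 1. This yields the convergence of their series, explicit truncation errors, and the absence of first-order transitions under the conditions of Section 5.

The results are restricted to a single *LS* term, and the fourth- and sixth-rank fields are treated only to first order. The numbers $r_j$ and $\rho_j$ are not obtained in closed form, but none of the inequalities requires their values.
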